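\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\w{\mathfrak{w}}
\def\z{\mathfrak{z}}
\def\g{\mathfrak{g}}
\def\O{\mathcal{O}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}
\def\Frac{\operatorname{Frac}}
\def\Ker{\operatorname{Ker}}
\def\rk{\operatorname{rank}}
\def\ord{\operatorname{ord}}
\def\lc{\operatorname{lc}}
\def\Nm{\operatorname{Nm}}
\def\nm{\operatorname{nm}}
\def\bar#1{\overline{#1}}

\begin{document}

\title[Skew fields of quantum tori]{On the isomorphism problem for \\ skew fields of quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a lattice and $q$ an alternating form on $M$ with values in the
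multiplicative group of a field $k$. We show that the skew field of fractions
of the quantum torus $k_q[M]$ determines $(M,q)$ up to isomorphism, with no
hypothesis on $q$ or $k$. The same holds for log-canonical Poisson fields. In
characteristic $0$, we then adjoin an arbitrary space $V\subseteq\Hom(M,k)$ of
Euler derivations. We prove that the resulting skew field determines $(M,q,V)$
under a mild divisibility condition, which always holds after one Weyl pair has
been added. In particular, the enveloping skew fields of the Lie algebras
$V\ltimes k^n$, with $V$ a space of diagonal matrices, are classified by the
orbits of $\GL_n(\Z)$ on the subspaces of $k^n$. The main step is to show that
certain monomials are intrinsic to the skew field after reduction modulo a
suitable prime.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{quantum torus} is an algebra $k_q[M]$ with a $k$-basis of units $x^m$,
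indexed by a lattice $M\cong\Z^n$, such that $x^ax^b\in k^*x^{a+b}$ and
$$
x^ax^b=q(a,b)\,x^bx^a\qquad(a,b\in M)\ .
$$
Its skew field of fractions $k_q(M)$ is the quantum counterpart of the Weyl
skew fields of Gelfand and Kirillov \cite{GK}. The \emph{isomorphism problem},
which goes back to Alev and Dumas \cite{AD}, asks whether
$k_q(M)\cong k_{q'}(M')$ forces $q$ and $q'$ to differ by a change of basis.
The table lists the cases in which we know of a positive answer in the
literature.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
hypothesis & reference\\ \hline\hline
$n=2$ & \cite{AD}, \cite{RY}\\ \hline
multiplicatively independent parameters & \cite{Ar}\\ \hline
powers of one parameter of infinite order & \cite{Pa}, \cite{Ri1}\\ \hline
$k_q[M]$ simple & \cite{Ri1}\\ \hline
products of quantum planes at roots of unity & \cite{RY}\\ \hline
\end{tabular}
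\end{center}
The last two entries are the closest to the present work. They treat opposite
extremes: no center at all in Richard's theorem, and finite dimension over the
center in that of Reichstein and Youssin, who work in characteristic $0$. The
parallel problem for Poisson fields was taken up by Goodearl and Launois
\cite{GL}; see also \cite{HTWZ}.

Our first result, Theorem \ref{tori}, answers both problems affirmatively, for
all parameters and over every field. The proof is short. It combines leading
terms, which are the tool of \cite{AD} and \cite{Ri1}, with two lemmas on
lattices.

Our second result, Theorem \ref{statement}, takes more work. Let $k$ have
characteristic $0$ and adjoin to $k_q(M)$ a subspace $V\subseteq\Hom(M,k)$ of
commuting elements, subject to
$$
vx^m-x^mv=v(m)\,x^m\ .
$$
When $V$ is spanned by integral functionals, one obtains the \emph{mixed Weyl
skew fields}, whose classification was begun by Richard \cite{Ri2}. For $q=1$,
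one obtains the enveloping skew fields of the Lie algebras $V\ltimes k^n$; the
underlying algebras are among those studied by McConnell \cite{Mc}. These Lie
algebras are usually not algebraic, and they include the three-dimensional
examples of \cite{GK} whose skew fields are not Weyl skew fields. We show that
the skew field determines $(M,q,V)$ whenever a certain integer $d$ attached to
this triple is $0,1,2,3,4$ or $6$. This covers the cases where $q=1$, where $q$
is nondegenerate, and where $V$ contains no nonzero integral functional. For
the other values of $d$ we obtain the classification only after adding one Weyl
pair. We do not know whether that pair can be cancelled; see (\ref{excluded}).

The difficulty in the second result is that a Weyl pair has a great many
birational automorphisms, so that leading terms alone do not visibly separate a
lattice from its sublattices of finite index. We get around this by reducing
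modulo a prime $p$ and bounding divisors on the center independently of $p$.
The use of large centers in characteristic $p$ for questions in characteristic
$0$ is familiar from Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich
\cite{BK} for Weyl algebras, and from Premet \cite{Pr} for enveloping skew
fields.

Sections \ref{lattices} and \ref{fields} are preparatory. The two theorems are
proved in Sections \ref{quantum} and \ref{derivations}, each of which opens
with the precise statements.

\begin{notat}
A \emph{lattice} is a free abelian group of finite rank, and a sublattice
$K\subseteq M$ is \emph{saturated} if $M/K$ is torsion-free. We write
$M_k=M\otimes_{\Z}k$. Isomorphisms of algebras are $k$-linear, and $\Frac$
denotes the skew field of fractions of an Ore domain. When two sets of data are
compared, everything attached to the second carries a prime.
\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

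\section{Lattices with Alternating Forms}\label{lattices}

\subsection{Radicals}\label{radicals}
A \emph{form} on a lattice $M$ is an alternating bimultiplicative map $q$ from
$M\times M$ to an abelian group. Its \emph{radical} is
$$
R=\{m\in M\mid q(m,M)=1\}\ ,
$$
which need not be saturated. A homomorphism $f:M\to M'$ \emph{preserves the
forms} if $q'(fa,fb)=q(a,b)$ for all $a,b\in M$. For $R=0$, part (i) of the next
lemma is in essence due to Richard \cite{Ri1}.

\begin{lem}
Suppose that $f:M\to M'$ and $f':M'\to M$ both preserve the forms.
\begin{enumerate}
\item[\textnormal{(i)}] We have $f(R)\subseteq R'$, and $f$ induces an
isomorphism $M/R\to M'/R'$.
\item[\textnormal{(ii)}] If $K\subseteq M$ and $K'\subseteq M'$ are sublattices
with $f(K)\subseteq K'$ and $f'(K')\subseteq K$, then $f(K)+R'=K'+R'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Omega$ be the group generated by the values of $q$. Then
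$\Hom(M,\Omega)$ is finitely generated. Define $\alpha:M\to\Hom(M,\Omega)$ by
$\alpha(m)=q(m,\,.\,)$, and put $X=\alpha(M)\cong M/R$. The transpose $e^*$ of
$e=f'f$ satisfies $e^*\alpha e=\alpha$. Thus $X\subseteq e^*X$, and the
ascending chain of the groups $(e^*)^jX$ becomes constant, say equal to $Y$.
On $Y$, the map $e^*$ is surjective and hence bijective. Since $X\subseteq Y$
and $(e^*)^jX=Y$ for large $j$, we get $X=Y$. Therefore
$\alpha e=(e^*|_X)^{-1}\alpha$, which says that $e$ induces an automorphism of
$M/R$.

Likewise, $ff'$ induces an automorphism of $M'/R'$. In particular
$f(M)+R'=M'$, and this implies $f(R)\subseteq R'$. By symmetry,
$f'(R')\subseteq R$. Both composites of the induced maps are bijective, and (i)
follows.

(ii) If an automorphism $\varepsilon$ of a finitely generated abelian group maps
a subgroup $H$ into itself, then $\varepsilon H=H$, because the ascending chain
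$\varepsilon^{-j}H$ becomes constant. Hence
$K'+R'=ff'(K')+R'\subseteq f(K)+R'$.
\end{proof}

\subsection{Correcting a homomorphism}\label{correct}
For a nonzero sublattice $K\subseteq M$, let $d(K,M)$ be the largest integer $d$
with $K\subseteq dM$, and put $d(0,M)=0$. The following is a version of the
known classification of generating tuples of an abelian group; cf.~\cite{DG},
\cite{RY}.

\begin{lem}
Let $f:M\to M'$ be a homomorphism between lattices of the same rank $n$, and let
$K\subseteq M'$ satisfy $f(M)+K=M'$. Put $d=d(K,M')$. Then $\det f$ is a unit
modulo $d$; in particular, $f$ is injective if $d\neq1$. If
$\det f\equiv\pm1\pmod d$, then there is an isomorphism $g:M\to M'$ with
$(g-f)(M)\subseteq K$.
\end{lem}

\begin{proof}
The first assertion holds because $f$ is surjective modulo $d$. For the second,
choose a basis $e_1,\ldots,e_n$ of $M'$ with $K=\bigoplus d_i\Z e_i$ and
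$d=d_1\mid d_2\mid\cdots\mid d_n$, zeros being allowed. Write
$f=\sum f_ie_i$. We may change $f_i$ by any element of $d_i\Hom(M,\Z)$, and this
does not affect $\det f$ modulo $d$. The case $n\le1$ is now clear.

Let $n\ge2$. An integer vector of length at least $2$ that is unimodular modulo
$d_n$ is congruent to a primitive vector. So we may assume that
$M=M_1\oplus\Z m$, with $M_1=\Ker f_n$ and $f_n(m)=1$. Each element of
$\bigoplus_{i<n}\Z/d_i\Z\subseteq M'/K$ is the image of some $m_1+am$ with
$m_1\in M_1$ and $d_n\mid a$, and here $am$ maps to $0$. Thus the restriction
$M_1\to\bigoplus_{i<n}\Z e_i$ of $f$, whose determinant is $\pm\det f$,
satisfies the hypotheses in rank $n-1$. By induction it can be corrected to an
isomorphism, and we extend this by $g(m)=f(m)$.
\end{proof}

\subsection{Triples}\label{triples}
A \emph{triple} $\m=(M,q,V)$ over $k$ consists of a lattice $M$, a form $q$ on
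$M$ with values in $k^*$, and a $k$-subspace $V\subseteq\Hom(M,k)$. We put
$$
n=\rk M\ ,\qquad r=\dim V\ ,\qquad U=V^{\perp}\subseteq M_k\ .
$$
An isomorphism of triples is an isomorphism of lattices that preserves the forms
and carries $U$ onto $U'$. Direct sums are formed in the evident way.

In characteristic $0$, the subspace $U$ determines two saturated sublattices
$C\subseteq N$ of $M$. Namely, $C=M\cap U$, while $N$ is the smallest saturated
sublattice with $U\subseteq N_k$. Thus $V\cap\Hom(M,\Z)=\Hom(M/N,\Z)$. We define
$$
d(\m)=d\bigl((R+N)/N,\ M/N\bigr)\ .
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Skew Fields and Leading Terms}\label{fields}

\subsection{The skew field of a triple}\label{skew}
Let $\m$ be a triple and put $T=k_q[M]$. We take $x^m$ to be the ordered
monomial with respect to a fixed basis of $M$. Let $B=B(\m)$ be the ring
obtained from $T$ by adjoining $V$ as in the Introduction. If $v_1,\ldots,v_r$
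is a basis of $V$, then $B$ has the $k$-basis
$$
x^mv^{\alpha}=x^mv_1^{\alpha_1}\cdots v_r^{\alpha_r}
\qquad(m\in M,\ \alpha_i\ge0)\ ,
$$
and $x^mvx^{-m}=v-v(m)$ for $v\in V$. The \emph{degree} of an element of $B$ is
its total degree in the $v_i$. The ring $B$ is a noetherian domain, and we write
$$
D=D(\m)=\Frac B\ .
$$
Isomorphic triples have isomorphic skew fields. Adding the triple $\z=(\Z,1,0)$
to $\m$ adjoins a central variable to $D$. Adding $\w=(\Z,1,k)$ adjoins a
\emph{Weyl pair}, that is, two elements with commutator $1$ that centralize $D$.

\subsection{Leading terms}\label{leading}
Choose a total group order on $M$, and order the exponents $\alpha$ by degree
and then lexicographically. We shall use two multiplicative maps on
$B\setminus\{0\}$. Both extend to group homomorphisms on $D^*$.

First, order the monomials $x^mv^{\alpha}$ by comparing $m$, and then $\alpha$.
Let $\tau(b)$ be the largest term of $b$, viewed as a unit in the ring of Laurent
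polynomials over $T$ in $r$ \emph{central} variables. Let $\nu(b)\in M$ be its
$x$-exponent. By passing to a common denominator, one sees that
$\nu(a+b)=\max\{\nu(a),\nu(b)\}$ if $\nu(a)\ne\nu(b)$, and that
$\tau(a-b)=(\lambda-1)\tau(b)$ if $\tau(a)=\lambda\tau(b)$ with
$1\ne\lambda\in k$. Moreover,
\begin{equation}\label{E:comm}
\tau(aba^{-1})=q(\nu(a),\nu(b))\,\tau(b)\qquad(a,b\in D^*)\ .
\end{equation}

Second, write $b=\sum b_{\alpha}v^{\alpha}$ with $b_{\alpha}\in T$, and let
$\lc(b)$ be the nonzero $b_{\alpha}$ with the largest $\alpha$. This gives a
homomorphism $\lc:D^*\to(\Frac T)^*$ which is the identity on $(\Frac T)^*$.

An isomorphism $D\cong D'$ will be treated as an identification. It gives rise
to homomorphisms
$$
f:M\to M',\quad f(m)=\nu'(x^m)\ ,\qquad
f':M'\to M,\quad f'(m')=\nu(x'^{\,m'})\ ,
$$
which we call the \emph{exponent maps}. By \eqref{E:comm}, they preserve the
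forms. So Lemma \ref{radicals} applies to them.

\subsection{Centers}\label{centers}
We say that $q$ is a \emph{torsion form} if its values are roots of unity.
Equivalently, the index $\iota=[M:R]$ is finite.

\begin{lem}
Let $\m$ be a triple whose form is torsion.
\begin{enumerate}
\item[\textnormal{(i)}] In characteristic $0$, the center of $D$ is the field
$k(E)$ generated by the $x^m$ with $m$ in $E=C\cap R$.
\item[\textnormal{(ii)}] Let $k=\F_p$, with $p\nmid\iota$. Put
$L=\{m\in R\mid V(m)=0\}$ and $c_i=v_i^p-v_i$. Then the center of $B$ is the
factorial domain $Z=\F_p[L][c_1,\ldots,c_r]$, and $B$ is free of rank
$\rho=\iota p^{2r}$ over $Z$.
\item[\textnormal{(iii)}] In the situation of \textnormal{(ii)}, let $\Nm(b)$ be
the determinant over $Z$ of left multiplication by $b\in B$. If $b$ has degree
at most $\delta$, then $\Nm(b)$ has total degree at most $\delta\rho/p$ in the
$c_i$.
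\end{enumerate}
\end{lem}

\begin{proof}
(i) The operators $b\mapsto x^mbx^{-m}-b$ with $m\in R$ lower the degree. Their
common kernel is $T$, because $R$ spans the dual of $V$ and $k$ has
characteristic $0$. It follows that the center of $B$ is $k[E]$, and that every
nonzero ideal $I$ of $B$ meets $T$. Take a nonzero element of $I\cap T$ with as
few terms as possible, and multiply it by a monomial so that it has a constant
term. By minimality, it commutes with $V$ and with all $x^m$. So
$I\cap k[E]\ne0$. For central $y\in D$, we apply this to
$I=\{b\in B\mid by\in B\}$ and obtain $y\in k(E)$.

(ii) An element $\sum x^mb_m(v)$ commutes with $V$ precisely if $V(m)=0$
whenever $b_m\ne0$. If it commutes with $T$, then comparing terms of top degree
in each $b_m$ shows that these $m$ belong to $R$. Each $b_m$ is then invariant
under all translations by $\F_p^r$, and so it is a polynomial in the $c_i$. The
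converse is clear. A basis of $B$ over $Z$ is given by the $x^mv^{\alpha}$ with
$m$ in a transversal for $L$ and $0\le\alpha_i<p$. Finally, $[M:L]=\iota p^r$.

(iii) In this basis, the entry in the row of $x^{m'}v^{\beta}$ and the column of
$x^mv^{\alpha}$ has degree at most $\delta+|\alpha|-|\beta|$ in the $v_i$. So
the determinant has degree at most $\delta\rho$ in the $v_i$, and each $c_i$ has
degree $p$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quantum Tori}\label{quantum}

\subsection{Statement of results}\label{tori}
In this section, $k$ is any field and $V=0$. If $\lambda$ is a form on $M$ with
values in the additive group of $k$, we write $P(M,\lambda)$ for the rational
function field $k(M)$ with the \emph{log-canonical} Poisson bracket
$\{x^a,x^b\}=\lambda(a,b)x^{a+b}$.

\begin{thm}
\begin{enumerate}
\item[\textnormal{(i)}] The skew fields $k_q(M)$ and $k_{q'}(M')$ are isomorphic
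if and only if $(M,q)\cong(M',q')$.
\item[\textnormal{(ii)}] The Poisson fields $P(M,\lambda)$ and $P(M',\lambda')$
are isomorphic if and only if $(M,\lambda)\cong(M',\lambda')$.
\end{enumerate}
\end{thm}

\noindent Thus two quantum tori with isomorphic skew fields of fractions are
themselves isomorphic. The effect of adjoining central variables is described in
(\ref{cancel}).

\subsection{Proof of Theorem \ref{tori}}\label{prftori}
Only the ``only if'' parts need proof.

(i) Let $k_q(M)=k_{q'}(M')$. The values of $\nu'$ on $T\setminus\{0\}$ generate
$M'$. So there are $n'$ elements of $T$ whose values are linearly independent,
and the ordered monomials in these elements are linearly independent over $k$.
Since $T$ has Gelfand--Kirillov dimension $n$, we get $n'\le n$. By symmetry,
$n=n'$.

Let $f$ be the exponent map. By Lemma \ref{radicals}(i), we can apply Lemma
\ref{correct} with $K=R'$. If $d(R',M')=1$, we obtain an isomorphism
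$g:M\to M'$ that is congruent to $f$ modulo $R'$. It preserves the forms because
$f$ does. If $d(R',M')\ne1$, then $f$ is injective. The monomials $x^m$ then have
pairwise distinct values under $\nu'$, and so $\nu'$ maps $T\setminus\{0\}$ into
$f(M)$. Hence $f(M)=M'$, and $f$ itself is the required isomorphism.

(ii) Here $n=n'$ by transcendence degree. If $\theta$ is the Euler derivation of
$k(M')$ given by a functional $\theta\in\Hom(M',\Z)$, and $a\in k(M')^*$, then
$\theta(a)/a-\theta(\nu'(a))$ is zero or has negative value under $\nu'$.
Consequently, the same is true of
$$
\{a,b\}/ab-\lambda'(\nu'(a),\nu'(b))\ .
$$
When $a$ and $b$ are monomials of $k(M)$, this difference is a constant, and so
it vanishes. The exponent maps therefore preserve the forms, and the second
paragraph of (i) applies without change. \hfill$\square$

\subsection{Cancellation}\label{cancel}
Call two skew fields \emph{stably isomorphic} if they become isomorphic after
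finitely many central variables are adjoined to each.

\begin{cor}
The skew fields $k_q(M)$ and $k_{q'}(M')$ are stably isomorphic if and only if
there is an isomorphism $M/R\to M'/R'$ preserving the forms. If in addition
$n=n'$, then one variable suffices.
\end{cor}

\begin{proof}
Adding $\z$ does not change $M/R$, and so the condition is necessary by Theorem
\ref{tori}. Conversely, make the ranks equal by adding copies of $\z$, and add
one more copy to each side. Then $d(R',M')=1$. Lift the given isomorphism to a
homomorphism $M\to M'$ and apply Lemma \ref{correct}.
\end{proof}

For example, let $\zeta\in k^*$ have finite order $\ell$ and let $t\in k^*$ have
infinite order. For $a$ prime to $\ell$, define $q_a$ on $\Z^4$ by
$q_a(e_1,e_2)=\zeta^a$ and $q_a(e_3,e_4)=t$, the other pairs of basis vectors
being orthogonal. An isomorphism between two of these forms must preserve
$\Z e_1\oplus\Z e_2$, the saturation of the radical. So the skew fields for $a$
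and $a'$ are isomorphic exactly when $a\equiv\pm a'\pmod\ell$. All of them become
isomorphic after one central variable is adjoined. Without the pair $e_3,e_4$,
the invariant $\pm a$ is the one found in \cite{RY}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quantum Tori with Derivations}\label{derivations}

\subsection{Statement of results}\label{statement}
From now on, $k$ has characteristic $0$. The integers $d$ in the following
theorem are those for which $\Z/d\Z$ has no units besides $\pm1$.

\begin{thm}
Let $\m$ and $\m'$ be triples, and assume that $d(\m)\in\{0,1,2,3,4,6\}$. Then
$D(\m)\cong D(\m')$ if and only if $\m\cong\m'$.
\end{thm}

\noindent We have $d(\m)=0$ if $R=0$ or if $V\cap\Hom(M,\Z)=0$, and $d(\m)\le1$
if $q=1$. Furthermore, $d(\m\oplus\w)=1$ for every $\m$. So the theorem has the
following immediate consequences.

\begin{cor}
\begin{enumerate}
\item[\textnormal{(i)}] For arbitrary triples, $D(\m)\cong D(\m')$ implies
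$\m\oplus\w\cong\m'\oplus\w$. The two skew fields become isomorphic after
adjoining Weyl pairs and central variables if and only if the two triples become
isomorphic after adding copies of $\w$ and $\z$.
\item[\textnormal{(ii)}] For a subspace $V\subseteq k^n$, let $\g_V=V\ltimes k^n$
be the Lie algebra in which $V$ acts on the abelian ideal $k^n$ by diagonal
matrices. The enveloping skew fields of $\g_V$ and $\g_{V'}$ are isomorphic if
and only if $n=n'$ and $V'\in\GL_n(\Z)\cdot V$.
\end{enumerate}
\end{cor}

\noindent For the three-dimensional Lie algebras with $[v,x]=x$ and
$[v,y]=\alpha y$, part (ii) says that the skew field determines $\alpha$ exactly
up to the fractional linear action of $\GL_2(\Z)$. As far as we recall, the role
of this action for that family was brought out by Alev, Dumas and Lecoutre, who
considered isomorphisms compatible with a valuation.

The proof has three steps. We reduce to torsion forms in (\ref{torsion}), recover
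$N/C$ and $U$ modulo a prime in (\ref{reduction}) and (\ref{monomials}), and
assemble an isomorphism of triples in (\ref{prfmain}).

\subsection{Passing to torsion forms}\label{torsion}
Suppose that $D(\m)\cong D(\m')$. Since the exponent maps preserve the forms, the
values of $q$ and $q'$ generate the same group $\Omega$. Write
$\Omega=\Omega_0\times\Omega_1$, with $\Omega_0$ finite and $\Omega_1$ free.
Factor $q=q_0q_1$ and $q'=q'_0q'_1$ accordingly.

\begin{lem}
There is an isomorphism $D(M,q_0,V)\cong D(M',q'_0,V')$ whose exponent maps also
preserve the forms $q$ and $q'$.
\end{lem}

\begin{proof}
The radical $S$ of $q_1$ is the saturation of $R$. Order $M'$ lexicographically,
first by $M'/S'$ and then by $S'$, and let $f$ be the exponent map of the given
identification $D=D'$. It induces an isomorphism $M/S\to M'/S'$ carrying $q_1$ to
$q_1'$. We use this to identify both lattices with one ordered group $\Gamma$.
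Then $B$ and $B'$ are $\Gamma$-graded. Taking the largest homogeneous component
defines two valuations $\gamma,\gamma':D^*\to\Gamma$, written here with maxima
instead of minima, and $\gamma'$ is $\nu'$ modulo $S'$.

We claim that $\gamma=\gamma'$. Let $b\ne0$ lie in the component $B_0$, which is
generated by $V$ and the $x^s$ with $s\in S$. Let $m\in M$, and let $\sigma$ be
conjugation by $x^{|\Omega_0|m}$. Then $\sigma$ fixes the $x^s$ and translates
$V$ by scalars. So $(\sigma-1)^jb=0$ for large $j$. By \eqref{E:comm}, we have
$\tau'(\sigma b)=\lambda\tau'(b)$ with $\lambda=q'(fm,\nu'(b))^{|\Omega_0|}$. If
$\lambda\ne1$, then induction on $j$ would show that $(\sigma-1)^jb$ is nonzero,
with leading term $(\lambda-1)^j\tau'(b)$. Hence $\lambda=1$ for all $m$. As
$f(M)+R'=M'$, we conclude that $\nu'(b)\in S'$, that is, $\gamma'(b)=0$.

Every homogeneous component of $B$ has the form $B_0x^m$, and
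$\gamma'(x^m)=\gamma(x^m)$. So the two valuations agree on homogeneous elements.
Distinct components have distinct values, and the claim follows.

The graded ring associated with $\gamma$ is the localization $G$ of $B$ at its
nonzero homogeneous elements, and similarly for $\gamma'$. We thus have an
isomorphism $G\cong G'$ of $\Gamma$-graded algebras. Choose a bimultiplicative
map $\kappa:\Gamma\times\Gamma\to k^*$ with
$\kappa(a,b)\kappa(b,a)^{-1}=q_1(a,b)^{-1}$, and multiply the product of
homogeneous elements of degrees $a$ and $b$ by $\kappa(a,b)$, on both sides. This
turns $B$ into $B(M,q_0,V)$ and $B'$ into $B(M',q_0',V')$. Taking fractions gives
the desired isomorphism.

Under it, $x^m$ is a quotient of homogeneous elements of $B(M',q_0',V')$, and its
degree is $m+S$. So the new exponent map induces the identity on $\Gamma$, and the
same holds in the other direction. The new exponent maps therefore carry $q_1$ and
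$q_1'$ to each other. They do so for $q_0$ and $q_0'$ by (\ref{leading}).
\end{proof}

\subsection{Reduction modulo a prime}\label{reduction}
In this subsection and the next, $q$ and $q'$ are torsion forms and $D=D'$. Note
that $\iota=\iota'$, by Lemma \ref{radicals}. Number a basis $m_1,\ldots,m_n$ of
$M$ so that $V$ has a basis with $v_i(m_j)=\delta_{ij}$ for $i,j\le r$. Then $U$
has the basis
$$
\omega_j=m_j-\sum_{i\le r}v_i(m_j)\,m_i\qquad(r<j\le n)\ .
$$
Make the same choices for $\m'$. The two triples, and the expressions for the
generators of each algebra as fractions of the other, involve only finitely many
scalars. So we may assume that $k$ is finitely generated over $\Q$. This changes
neither the exponent maps nor the lattices $C$ and $N$.

We use Cassels' embedding theorem \cite{Ca}:
\begin{quote}
\emph{If $k$ is finitely generated over $\Q$ and $\Sigma\subset k^*$ is finite,
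then for infinitely many primes $p$ there is an embedding $k\to\Q_p$ that maps
$\Sigma$ into $\Z_p^*$.}
\end{quote}
We say that a statement holds \emph{for suitable $p$} if there is a finite
$\Sigma$ such that it holds for all these embeddings. Finitely many statements
of this kind can be imposed at once.

Put $\O=k\cap\Z_p$. For suitable $p$, we have $p\nmid\iota$, and the $\O$-span
$B_{\O}$ of the $x^mv^{\alpha}$ is a ring. Its reduction $\bar B=B_{\O}/pB_{\O}$
is the algebra of a triple $(M,\bar q,\bar V)$ over $\F_p$, with the same $R$ and
the same $r$. Since $\bar B$ is a domain, the least $p$-adic value of a
coefficient defines a valuation $\mu$ on $D$. Its residue skew field is
$\bar D=\Frac\bar B$. We write $L$, $c_i$ and $Z$ for the objects attached to
$\bar B$ in Lemma \ref{centers}(ii).

If $ab^{-1}$ is a given nonzero fraction of $B$ then, for suitable $p$, all
nonzero coefficients of $a$ and $b$ are units of $\O$. The fraction is then a
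$\mu$-unit with residue $\bar a\,\bar b^{-1}$, and $\bar a,\bar b$ involve the
same monomials as $a,b$.

\begin{lem}
We have $n=n'$ and $r=r'$. For suitable $p$, the valuations $\mu$ and $\mu'$
coincide, and the resulting identification $\bar D=\bar D{}'$ has the same
exponent maps as $D=D'$.
\end{lem}

\begin{proof}
For suitable $p$, the generators $x^{m_j}$ and $v_i$ are $\mu'$-units. Taking
residues gives a homomorphism $\varphi:\bar B\to\bar D{}'$. Write each generator
of $B'$ as $ab^{-1}$ with $a,b\in B$. For suitable $p$, these $a$ and $b$ lie in
$B_{\O}$ and are $\mu'$-units. Hence $\varphi(\bar B)$ generates the skew field
$\bar D{}'$. It follows that $\varphi(Z)$ is central and that $\bar D{}'$ has
finite dimension over $\Frac\varphi(Z)$. So $\varphi(Z)$ has transcendence degree
$n'+r'$, whence $n'+r'\le n+r$. By symmetry, equality holds.

Thus $\varphi$ is injective on $Z$. Every nonzero ideal of $\bar B$ meets $Z$,
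and so $\varphi$ is injective. This means that $\mu=\mu'$ on $B$, and hence on
$D$. Comparing dimensions over the center gives $\iota p^{2r}=\iota p^{2r'}$; so
$r=r'$ and $n=n'$. Finally, for suitable $p$, the values $\nu'(x^{m_j})$ are
unchanged by reduction, and likewise in the other direction.
\end{proof}

\subsection{Intrinsic monomials}\label{monomials}
We first record how the minimality of $N$ is used. Fix a basis $\mathcal{B}$ of
$N\cap R$.

\begin{lem}
Let $H>0$ be given. For suitable $p$, the only homomorphism $o:N\cap R\to\Z$ with
$|o(m)|\le H$ for $m\in\mathcal{B}$ and $o(N\cap L)\subseteq p\Z$ is $o=0$.
\end{lem}

\begin{proof}
Only finitely many homomorphisms $o$ satisfy the bound, and each extends linearly
to $N_k$. For suitable $p$, all nonzero numbers among the $o(\omega_j)$ are units
of $\O$. Now $\omega_j\in N\otimes\O$, and $\bar V$ annihilates its residue. Since
$[N:N\cap R]$ is prime to $p$, it follows that
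\begin{equation}\label{E:lift}
\omega_j\text{ is congruent modulo $p$ to an element of $N\cap L$.}
\end{equation}
So $o(N\cap L)\subseteq p\Z$ forces $o(\omega_j)=0$ for all $j$. Then $o$ vanishes
on $U$, and $o=0$ by the definition of $N$.
\end{proof}

\begin{prop}
The exponent maps satisfy $f(U)\subseteq U'$, $f(N)\subseteq N'$ and
$f(C)\subseteq C'$, and likewise for $f'$. They induce mutually inverse
isomorphisms between $N/C$ and $N'/C'$.
\end{prop}

\begin{proof}
We work in $\bar D=\bar D{}'$ for suitable $p$, and write $y_m$ for the residue of
$x^m$. If $m\in R$ then $y_m^p$ is central, and if $m\in L$ then $y_m$ itself is
central. The map $m\mapsto y_m$ is multiplicative up to scalars.

\emph{Step 1: the inclusions.} For $m\in L$, we have $y_m\in\Frac Z'$, and so
$f(m)=\nu'(y_m)\in L'$. By \eqref{E:lift}, all the numbers $v'_i(f\omega_j)$ are
divisible by $p$. For suitable $p$, they are therefore zero. So
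$f(U)\subseteq U'$. The inclusions for $N$ and $C$ follow from their definitions,
and the case of $f'$ is symmetric.

\emph{Step 2: if $m\in N\cap R$ then $y_m^p\in\F_p(L')$.} Before choosing $p$,
write $x^m=a_mb_m^{-1}$ with $a_m,b_m\in B'$, for each $m\in\mathcal{B}$. Let
$\delta$ bound the degrees of the $a_m$ and $b_m$. Let $h$ be an irreducible
element of $Z'$ of positive degree in the $c_i'$, and define
$$
o(m)=\ord_h(y_m^p)\qquad(m\in N\cap R)\ .
$$
Since $y_m^p$ is central, we have $(y_m^p)^{\rho}=\Nm(y_m)^p$, the norm being
taken over $\Frac Z'$. For $m\in\mathcal{B}$, this gives
$$
\rho\,o(m)=p\,\bigl(\ord_h\Nm(\bar a_m)-\ord_h\Nm(\bar b_m)\bigr)\ .
$$
By Lemma \ref{centers}(iii), both orders on the right lie between $0$ and
$\delta\rho/p$. Hence $|o(m)|\le\delta$, a bound independent of $p$ and $h$. If
$m\in N\cap L$, then $o(m)=p\ord_h(y_m)$. The lemma now shows that $o=0$. As $h$
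was arbitrary, the assertion follows.

\emph{Step 3: if $m\in N\cap R$ then}
\begin{equation}\label{E:monomial}
y_m^{p\iota}=x'^{\,a}g\qquad\text{with $a\in R'$ and $g\in\F_p(E')^*$.}
\end{equation}
Here $E'=C'\cap R'$. The reduced quantum torus $\bar T{}'$ is free of rank $\iota$
over its center $\F_p[R']$. Let $\nm$ be the corresponding norm, and put
$s_m=\nm(\lc'(y_m))\in\F_p(R')^*$. Applying $\nm\circ\lc'$ to the element
$y_m^p\in\F_p(L')$, we find that
$$
y_m^{p\iota}=s_m^p\qquad(m\in N\cap R)\ .
$$
It suffices to prove \eqref{E:monomial} for $m\in\mathcal{B}$. For these $m$, the
function $s_m$ is the quotient of the Laurent polynomials $\nm(\lc'\bar a_m)$ and
$\nm(\lc'\bar b_m)$. Their exponents lie in a finite subset of $R'$ that does not
depend on $p$. Let $h\in\F_p[R']$ be an irreducible factor of one of them. Newton
polytopes add under multiplication. So the multiplicity of $h$ is bounded
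independently of $p$, and the differences of the exponents of $h$ lie in a finite
set $\Delta\subset R'$ independent of $p$. For suitable $p$, each $v_i'(u)$ with
$u\in\Delta$ is zero or a unit, and so $\Delta\cap L'\subseteq E'$.

Suppose that $h$ is not a monomial times an element of $\F_p[E']$. Then some
difference of its exponents lies outside $L'$. Hence $h$ fails to be an
eigenvector for some $v\in\bar V{}'$, acting as a derivation of $\F_p[R']$. The
exponents of $v(h)$ are among those of $h$, and so $h$ does not divide $v(h)$. Put
$o(m)=\ord_h(s_m)$. If $m\in N\cap L$, then $y_m\in\Frac Z'$, so that
$s_m\in\F_p(L')$ and $v(s_m)=0$. But $v(s_m)/s_m-o(m)v(h)/h$ has no pole along
$h$. Therefore $p$ divides $o(m)$. By the lemma, $o=0$. Thus $s_m$ is a monomial
times an element of $\F_p(E')^*$, which proves \eqref{E:monomial}.

\emph{Step 4: conclusion.} By Lemma \ref{centers}(i), $k(E')=k(E)$. Writing the
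monomials in a basis of $E'$ as fractions of $k[E]$, we see that
$\F_p(E')\subseteq\F_p(E)$ for suitable $p$. Applying $\nu'$ and $\nu$ to
\eqref{E:monomial} now gives
$$
p\iota f(m)\in a+C'\qquad\text{and}\qquad p\iota\,m\in f'(a)+C\ .
$$
Since $f'(C')\subseteq C$, we obtain $p\iota\,(f'f(m)-m)\in C$ for all
$m\in N\cap R$. This sublattice has finite index in $N$, and $C$ is saturated. So
$f'f$ is the identity on $N/C$. By symmetry, $ff'$ is the identity on $N'/C'$.
\end{proof}

\subsection{Proof of Theorem \ref{statement}}\label{prfmain}
Let $D(\m)\cong D(\m')$, with $q$ and $q'$ arbitrary. Identify $D(M,q_0,V)$ with
$D(M',q_0',V')$ by means of Lemma \ref{torsion}, and let $f$ and $f'$ be the
exponent maps of this identification. They preserve both pairs of forms. We keep
$R$ for the radical of $q$, write $R_0$ for that of $q_0$, and put $E_0=C\cap R_0$.
By Lemma \ref{reduction}, $n=n'$ and $\dim U=\dim U'$. Proposition
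\ref{monomials} shows that $f$ respects $U$, $N$ and $C$, and that it is bijective
on $N/C$. It remains to correct $f$ on $C$ and on $M/N$.

\emph{The lattice $C$.} The common center is $k(E_0)=k(E_0')$. So $C$ and $C'$ have
the same rank. Lemma \ref{radicals}(ii), applied to $q$ and to $q_0$, gives
$$
f(C)+(C'\cap R')=C'\qquad\text{and}\qquad f(C)+E_0'=C'\ .
$$
Suppose first that $d(C'\cap R',C')\ne1$. Then $f$ is injective on $C$, by Lemma
\ref{correct}. The monomials of $k[E_0]$ thus have distinct values under $\nu'$,
and so
$$
f(E_0)=\nu'\bigl(k(E_0)^*\bigr)=\nu'\bigl(k(E_0')^*\bigr)=E_0'\ .
$$
Hence $f$ maps $C$ bijectively onto $C'$. Suppose next that $d(C'\cap R',C')=1$.
Then Lemma \ref{correct} makes $f|_C$ bijective by adding a homomorphism
$C\to C'\cap R'$. We extend this homomorphism to $M$, with the same target, and add
it to $f$. The new $f$ still preserves $q$, and it induces the same maps on $M/R$
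and on $M/C$. It still sends $U$ into $U'$, because $C'\subseteq U'$.

In both cases, we may now assume that $f$ maps $N$ bijectively onto $N'$. Then
$f(U)=U'$ by dimension.

\emph{The lattice $M/N$.} The lattices $M/N$ and $M'/N'$ have the same rank, and
$f$ induces an isomorphism $M/(R+N)\to M'/(R'+N')$. Comparing elementary divisors,
we get $d(\m')=d(\m)$. By hypothesis, every unit modulo this integer is $\pm1$. So
Lemma \ref{correct} makes the induced map $M/N\to M'/N'$ bijective by adding a
homomorphism $M/N\to(R'+N')/N'$. Lift the latter to a homomorphism $M/N\to R'$ and
add it to $f$. The result is an isomorphism $g:M\to M'$. It agrees with $f$ on $N$,
so that $g(U)=U'$, and it is congruent to $f$ modulo $R'$, so that it preserves the
forms. Hence $\m\cong\m'$. The converse was noted in (\ref{skew}).
\hfill$\square$

\subsection{The remaining values of $d(\m)$}\label{excluded}
The hypothesis on $d(\m)$ entered only in the last paragraph. Without it, the
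proof still produces an isomorphism of triples whenever the determinant of
$M/N\to M'/N'$ is congruent to $\pm1$ modulo $d(\m)$. We have not decided whether
other residues can occur. In the smallest such case, $M=\Z^2$, the space $V$ is
spanned by a coordinate functional, and $q(e_1,e_2)$ is $\zeta$ or $\zeta^2$ for a
primitive fifth root of unity $\zeta$. The two triples are not isomorphic, but they
become so after $\w$ is added. Our results do not tell their skew fields apart.

\end{document}
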